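\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\vc}{{\rm vc}}
\newcommand{\vr}{{\rm vr}}
\newcommand{\conv}{{\rm conv}}
\newcommand{\Var}{{\rm Var}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}

\def\proof{\noindent{\bf Proof.}\ \ }
\def\endproof{{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\par\medbreak}}

\begin{document}
\title{Short Proofs on Cubes in Coordinate Projections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mendelson and Vershynin proved that a symmetric convex body in $\R^n$
with volume ratio at least $\sqrt n/A$ has a projection of rank at least
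$cn/\log A$ within distance $CA$ of a cube. We prove this from John's
theorem by one pass through the coordinates, with no entropy estimate
and no Sauer--Shelah lemma. We also give a separate short proof of the
entropy inequality on which their argument rests, and recover from it
their bound on the shattering dimension of a convex hull.
\end{abstract}

\section{Introduction}

The purpose of this note is to simplify the proof of the main theorem of
Mendelson and Vershynin's article \cite{MV2}, which finds a large cube in
a projection of any body of almost maximal volume ratio. They derive it
from an entropy inequality, which we recall first.

\begin{Definition}
Let $F$ be a class of real functions on $\Omega$ and let $t>0$. A finite
set $\s\subset\Omega$ is {\bf $t$-shattered} by $F$ if there is
$h:\s\to\R$ such that for each $\eta\in\{-1,1\}^\s$ some $f\in F$
satisfies $\eta(x)(f(x)-h(x))\ge t$ for all $x\in\s$. The {\bf shattering
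dimension} $\vc(F,t)$ is the supremum of the cardinalities of such sets.
\end{Definition}

\begin{Theorem}[\cite{MV1}]\label{thm:entropy}
Let $F$ be a class of measurable functions from a probability space
$(\Omega,\mu)$ to $[-1,1]$. Its covering numbers satisfy
$$
N(F,t,L_2(\mu))\le\Big(\frac2t\Big)^{20\,\vc(F,\,t/40)},\qquad 0<t<1 .
$$
\end{Theorem}

The theorem on volume ratios has two parts. The first is classical: a
body with large volume ratio has a linear image which occupies a large
volume inside the unit cube. The second, which carries the difficulty,
passes from large volume to a cube in a coordinate projection. In
\cite{MV2} this is done through Theorem \ref{thm:entropy}. The simplest
alternative we know is Vershynin's theorem on integer cells
\cite[Theorem 1.1]{V}. Its proof establishes a Sauer--Shelah lemma in
$\mathbb{Z}^n$ by counting cells in all coordinate projections, and then
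averages over translates of the lattice.

In Section \ref{sec:vr} we replace this part by the observation that a
chord of length $\ell$ satisfies $\ell\le(\ell-t)_++t$. Consequently, in
each coordinate direction one can either shorten every chord by $t$ and
keep half of the volume, or project and obtain a large shadow. The
directions in which the chords were shortened span the cube. The lemma
obtained in this way follows from \cite{V} up to constants; the
contribution here is its proof. Comparing chords with a fixed length goes
back to the volume lemma of Vapnik and Chervonenkis \cite{VC}. That lemma
yields only a ``quasicube'', whose fibres may slide against one another,
and so controls a weaker quantity than the shattering dimension (see
\cite[Section 2]{RV}). We obtain a true cube by continuing with the
shortened body itself.

Section \ref{sec:vr} is a complete proof of the main theorem. Since other
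results of \cite{MV2} do use Theorem \ref{thm:entropy}, we give a short
proof of that too, in Section \ref{sec:entropy}. The proof in \cite{MV1}
reduces to a finite domain, extracts random coordinates by Bernstein's
inequality, discretizes the values, builds a separating tree, and counts
shattered sets together with their levels. We measure shattered sequences
instead of counting them, and one induction then gives a bound which is
independent of the domain from the start. Splitting a class at one point
by means of its variance, and tracking the square root of its
cardinality, are ideas of \cite{MV1}. The counting which we imitate comes
from \cite{Pa,ABCH}. For $\{0,1\}$-valued classes, Hanneke and Shaeiri
\cite{HS} recently obtained a packing bound from a weighted form of
shattering.

Finally, Section \ref{sec:hull} deduces the estimate
$$
\vc(\conv(F),\eps)\le (C/\eps)^2\,\vc(F,c\eps)
$$
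of \cite{MV2} by the usual chaining argument.

The letters $c$ and $C$ stand for positive absolute constants, and
$a_+=\max(a,0)$. We write $d(\cdot,\cdot)$ for the Banach--Mazur distance,
$P_\s$ for the coordinate projection onto $\R^\s$, and
$Q^\s=[-\frac12,\frac12]^\s$. The symbol $|\cdot|$ denotes cardinality or
volume. Volume is taken in the coordinate subspace under consideration,
and the one-point space $\R^\emptyset$ has volume $1$.

\section{Extremal volume ratios}\label{sec:vr}

For a symmetric convex body $D\subset\R^n$, let
$\vr(D)=(|D|/|\mathcal E|)^{1/n}$, where $\mathcal E$ is the largest
ellipsoid in $D$ by volume. The following is \cite[Theorem 2.1]{MV2}, with
explicit constants.

\begin{Theorem}\label{thm:vr}
Let $D\subset\R^n$ be a symmetric convex body, and let $A>0$ satisfy
$\vr(D)\ge\sqrt n/A$. Then there is an orthogonal projection $P$ of rank
$k$ with
$$
k\ge\frac{n}{\log_2(4A)}\qquad\text{and}\qquad d(PD,B_\infty^k)\le4A .
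$$
In particular, $k\ge cn/\log A$ whenever $n\ge2$.
\end{Theorem}

(For $n=1$ the body is itself a cube, but $\log A$ may vanish.) The main
step of the proof is the next lemma.

\begin{Lemma}\label{lem:chords}
Let $K\subset Q^n$ be a symmetric convex body and let $t>0$. Then there is
$\s\subset\{1,\dots,n\}$ such that
$$
tQ^\s\subset P_\s K\qquad\text{and}\qquad |K|\le2^n\,t^{\,n-|\s|}.
$$
\end{Lemma}

\proof
Start with $L=K$ and $\s=\emptyset$, and take $i=1,\dots,n$ in turn. At
step $i$, consider the compact symmetric convex sets
$$
L'=\big\{x:\ x+[-\tfrac t2,\tfrac t2]\,e_i\subset L\big\},\qquad
L''=\text{the projection of $L$ along $e_i$}.
$$
A chord of $L$ parallel to $e_i$ and of length $\ell$ meets $L'$ in length
$(\ell-t)_+$. Integrating $\ell\le(\ell-t)_++t$ over $L''$ gives
$$
|L|\le|L'|+t\,|L''| .
$$
If $|L|\le2|L'|$, replace $L$ by $L'$ and add $i$ to $\s$. Otherwise
$|L|\le2t|L''|$; replace $L$ by $L''$ and discard the coordinate $i$.

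At every stage, $L+tQ^\s$ lies in the projection of $K$ onto the
coordinates not yet discarded. A step of the first kind preserves this by
the definition of $L'$. For a step of the second kind, project both sides
of the inclusion along $e_i$. After $n$ steps we therefore have
$$
L+tQ^\s\subset P_\s K\subset Q^\s\qquad\text{and}\qquad
0<|K|\le2^n\,t^{\,n-|\s|}\,|L| .
$$
Thus $|L|\le1$, and $L$, being nonempty, symmetric and convex, contains
the origin. Both assertions follow.
\endproof

To place $D$ in the cube we use the estimate of Dvoretzky and Rogers
\cite{DR}, which enters \cite{MV2} through Ball's cubic ratio. We include
its known proof by the Cauchy--Binet formula (see \cite{PS}). It relies on
John's theorem \cite{J} in the following form: if $B_2^n$ is the ellipsoid
of maximal volume in a symmetric convex body $D$, then there are unit
vectors $u_1,\dots,u_m$ and weights $c_j>0$ such that
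$|\langle x,u_j\rangle|\le1$ for $x\in D$ and
$\sum_j c_j\,u_j\otimes u_j=I$.

\begin{Lemma}\label{lem:DR}
Every symmetric convex body $D\subset\R^n$ has an invertible linear image
$TD\subset Q^n$ with
$|TD|\ge1.1^{\lfloor n/2\rfloor}\,(\vr(D)/\sqrt n)^n$.
\end{Lemma}

\proof
We may assume that $\mathcal E=B_2^n$. Taking the trace in John's
decomposition gives $\sum c_j=n$. Let $\Delta$ be the largest absolute
value of a determinant formed by $n$ of the $u_j$, attained, say, by
$u_1,\dots,u_n$. By the Cauchy--Binet formula,
$$
1=\sum_{|S|=n}\Big(\prod_{j\in S}c_j\Big)\det\big((u_j)_{j\in S}\big)^2
\le\Delta^2\,\frac{(\sum_jc_j)^n}{n!}=\Delta^2\,\frac{n^n}{n!}.
$$
Put $Tx=\frac12(\langle x,u_j\rangle)_{j\le n}$. Then $TD\subset Q^n$ and
$$
|TD|=2^{-n}\Delta\,|D|\ge b_n\Big(\frac{\vr(D)}{\sqrt n}\Big)^n,
\qquad b_n=2^{-n}\sqrt{n!}\,|B_2^n| .
$$
Here $b_0=b_1=1$. Since $|B_2^{n+2}|=\frac{2\pi}{n+2}|B_2^n|$, we have
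$b_{n+2}/b_n=\frac\pi2\sqrt{\frac{n+1}{n+2}}>1.1$.
\endproof

\noindent{\bf Proof of Theorem \ref{thm:vr}.}\ \
Let $K=TD$ be given by Lemma \ref{lem:DR}, so that
$$
1\ge|K|\ge1.1^{\lfloor n/2\rfloor}A^{-n}\ge A^{-n}.
$$
In particular $A\ge1$. Apply Lemma \ref{lem:chords} with $t=1/(4A)$ and
put $k=|\s|$. Then $(4t)^n\le|K|\le2^nt^{n-k}$, that is, $2^n\le(4A)^k$.
Moreover $tQ^\s\subset P_\s TD\subset Q^\s$. If $P$ is the orthogonal
projection with the same kernel as $P_\s T$, then $PD$ is linearly
equivalent to $P_\s TD$, and hence $d(PD,B_\infty^k)\le4A$.

For $n\ge2$ the display gives $A\ge1.1^{1/3}$, so
$\log_2(4A)\le C\log A$.
\endproof

Another choice of $t$ gives the companion theorem of
\cite[Section 2]{MV2}.

\begin{Theorem}
Under the assumptions of Theorem \ref{thm:vr}, there is an orthogonal
projection $P$ of rank $k\ge n/2$ with $d(PD,B_\infty^k)\le4A^2$.
\end{Theorem}

\proof
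Take $t=(2A)^{-2}<1$ in the preceding proof. The inequality
$A^{-n}\le2^nt^{n-k}$ becomes $t^{n/2}\le t^{n-k}$, so $k\ge n/2$.
\endproof

\section{The entropy inequality}\label{sec:entropy}

This section is independent of the previous one. We begin with an
integrated form of the small deviation principle of \cite{MV1}. That
principle finds one level at which a random variable splits well; we need
the average over all levels.

\begin{Lemma}\label{lem:split}
Let $X$ be a random variable with values in $[-1,1]$, let $s>0$, and set
$$
\varphi_X(h)=\Big(\sqrt{\P\{X\ge h+s\}}+\sqrt{\P\{X\le h-s\}}-1\Big)_+ .
$$
Then $\displaystyle 4\int_{-1}^1\varphi_X(h)\,dh\ge\tfrac19\Var(X)-23s^2$.
\end{Lemma}

\proof
Note that $\varphi_X$ vanishes outside $[-1,1]$. Let $m$ be a median of
$X$, put $Y=X-m$ and $p(u)=\P\{Y>u\}$. For $u\ge0$ we have $p(u)\le1/2$,
so
$$
\varphi_X(m+u+s)\ge\sqrt{p(u+2s)}+\sqrt{1-p(u)}-1\ge\sqrt2\,p(u+2s)-p(u).
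$$
Multiply by $2u$ and integrate over $0\le u\le2$. Since $Y\le2$, this gives
$$
4\int_m^\infty\varphi_X\ge\sqrt2\,\E(Y-2s)_+^2-\E Y_+^2 .
$$
Adding the same inequality for $-X$ with median $-m$, we get
$$
4\int_{-1}^1\varphi_X\ge\sqrt2\,\E(|Y|-2s)_+^2-\E Y^2 .
$$
The inequality $(a+b)^2\le\frac54a^2+5b^2$ shows that
$(|Y|-2s)_+^2\ge\frac45Y^2-16s^2$. The lemma follows because
$\frac45\sqrt2-1>\frac19$, $16\sqrt2<23$ and $\E Y^2\ge\Var(X)$.
\endproof

\noindent{\bf Proof of Theorem \ref{thm:entropy}.}\ \
Put $s=t/40$ and assume that $v=\vc(F,s)$ is finite. Give
$Z=\Omega\times[-1,1]$ the measure $d\nu=300\,t^{-2}\,d\mu\,dh$, whose
total mass is $M=600/t^2$. Give the set of all finite sequences in $Z$ the
measure which equals $\nu^k$ on $Z^k$; the empty sequence has mass $1$.

For a finite $G\subset F$ and $z=(x,h)\in Z$, let
$$
G_z^+=\{f\in G:\ f(x)\ge h+s\},\qquad G_z^-=\{f\in G:\ f(x)\le h-s\}.
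$$
Let $S(G)$ be the set of sequences $(z_1,\dots,z_k)$, $k\ge0$, for which
all $2^k$ sets $G\cap G_{z_1}^\pm\cap\dots\cap G_{z_k}^\pm$ are nonempty.
It is measurable because $G$ is finite; denote its measure by $W(G)$. In
such a sequence the points $x_i$ are distinct, since $x_i=x_j$ and
$h_i\le h_j$ would force $G_{z_i}^-\cap G_{z_j}^+=\emptyset$. They form an
$s$-shattered set, so $k\le v$ and
\begin{equation}\label{eq:upper}
W(G)\le1+M+\dots+M^v\le(1+M)^v .
\end{equation}
A sequence $(z,z_1,\dots,z_k)$ belongs to $S(G)$ exactly when
$(z_1,\dots,z_k)$ belongs to both $S(G_z^+)$ and $S(G_z^-)$. These two
sets lie in $S(G)$, so inclusion--exclusion and Fubini's theorem give
\begin{equation}\label{eq:rec}
W(G)\ge\int_Z\big(W(G_z^+)+W(G_z^-)-W(G)\big)_+\,d\nu(z).
\end{equation}

We claim that $W(G)\ge\sqrt{|G|}$ whenever $G$ is $t$-separated in
$L_2(\mu)$. Let $G$ be a counterexample of least cardinality. Then
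$|G|\ge2$, since the empty sequence gives $W(G)\ge1$ for nonempty $G$. Let
$f,g$ be independent and uniformly distributed in $G$. For every
$z=(x,h)$,
$$
\big(W(G_z^+)+W(G_z^-)-W(G)\big)_+
\ge\Big(\sqrt{|G_z^+|}+\sqrt{|G_z^-|}-\sqrt{|G|}\Big)_+
=\sqrt{|G|}\;\varphi_{f(x)}(h).
$$
Indeed, if one of $G_z^\pm$ is empty, the middle term is zero. Otherwise
both are proper subsets of $G$, so they satisfy the claim, while
$W(G)<\sqrt{|G|}$. Next, $f\ne g$ with probability at least $1/2$, whence
$$
\int_\Omega\Var(f(x))\,d\mu(x)=\frac12\,\E\|f-g\|_{L_2(\mu)}^2\ge\frac{t^2}4 .
$$
By \eqref{eq:rec} and Lemma \ref{lem:split},
$$
\frac{W(G)}{\sqrt{|G|}}\ge\int_Z\varphi_{f(x)}(h)\,d\nu(x,h)
\ge\frac{75}{t^2}\Big(\frac{t^2}{36}-\frac{23\,t^2}{1600}\Big)>1 .
$$
This contradiction proves the claim.

By \eqref{eq:upper}, every $t$-separated subset of $F$ has at most
$(1+M)^{2v}\le(25/t)^{4v}\le(2/t)^{20v}$ elements, and a maximal one is a
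$t$-net.
\endproof

\section{The shattering dimension of convex hulls}\label{sec:hull}

We finish with \cite[Corollary 4.3]{MV2}. As in that article, the proof
uses a random average which does not change when a class is replaced by
its convex hull, and bounds it by Dudley's chaining \cite{Du}. The
deduction is standard, and is included so that this result too has a
self-contained proof.

\begin{Corollary}
For every class $F$ of functions with values in $[-1,1]$ and every
$\eps>0$,
$$
\vc(\conv(F),\eps)\le(C/\eps)^2\,\vc(F,\eps/160).
$$
\end{Corollary}

\proof
Assume that $v=\vc(F,\eps/160)$ is finite and that $\conv(F)$
$\eps$-shatters a set $\s$ of $n\ge1$ points with level function $h$. Then
$\eps\le1$. We use the inner product and norm of $L_2(\mu)$, where $\mu$
is the uniform probability measure on $\s$. For each $\eta\in\{-1,1\}^\s$,
the supremum of $\langle\eta,f-h\rangle$ over $\conv(F)$, and hence over
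$F$, is at least $\eps$. Averaging over $\eta$ gives
$\E\sup_{f\in F}\langle\eta,f\rangle\ge\eps$.

Choose an integer $m$ with $\eps/4<2^{-m}\le\eps/2$. For $1\le j\le m$,
Theorem \ref{thm:entropy} provides a $2^{-j}$-net of $F$ with at most
$2^{40vj}$ elements. Let $\pi_jf$ be a point of this net nearest to $f$,
and put $\pi_0f=0$. Then $\langle\eta,f-\pi_mf\rangle\le\eps/2$, and the
increment $\pi_jf-\pi_{j-1}f$ has norm at most $3\cdot2^{-j}$ and takes at
most $2^{80vj}$ values. If $V$ is a finite set of vectors of norm at most
$r$, the bound $\E e^{\lambda\langle\eta,w\rangle}\le e^{\lambda^2r^2/(2n)}$
for $w\in V$ and Jensen's inequality give
$\E\max_{w\in V}\langle\eta,w\rangle\le r\sqrt{2\log|V|/n}$. Summing over
the increments,
$$
\eps\le\frac\eps2+C\sqrt{\frac vn}\,\sum_{j\ge1}2^{-j}\sqrt j .
$$
The series converges, so $n\le(C/\eps)^2v$ with a new constant $C$.
\endproof

\end{document}
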